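\documentclass[12pt,a4paper]{article}
\usepackage[left=28mm,right=28mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RN}{R_{\mathrm N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Perforated walls at all frequencies:\\[2mm]
optimal error estimates and resonant absorption}\\[8mm]
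\begin{minipage}{0.86\textwidth}
{\bf Abstract:} We study the Helmholtz equation in a room with a perforated
wall. A cavity of thickness $\eps$ lies behind channels of period $\eps$ and
width $\eps^3$. Donato, Lamacz and Schweizer identified the first order
corrector under a priori assumptions on the solutions. We prove these
assumptions at all non-resonant frequencies and find the optimal convergence
rates. We then justify an approximation that is uniform through the
resonances, with matching upper and lower error bounds, and we determine the
leading term of the solution operator at every frequency $\omega>0$. At
resonance the wall acts at order one. With a damping of order $\eps$, it
absorbs the resonant mode completely in the limit.
\end{minipage}
\end{center}

\section{Introduction}

A perforated panel in front of a thin air gap is a standard device of room
acoustics. The air in the holes acts as a mass and the air in the gap as a
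spring, so that the wall has resonance frequencies of its own. Donato, Lamacz
and Schweizer \cite{DLS} introduced a model of this device with three length
scales. They showed that bounded sequences of solutions do not see the wall at
leading order, and they derived equations for the corrector of order $\eps$.

Their theorem leaves two questions open. First, it is conditional: the
boundedness and convergence of the corrector and a bound for the flux in the
channels are assumed, and no rate is obtained. Second, the corrector equations
become singular at resonance. This suggests that the wall then has a
macroscopic effect, but such an effect lies outside the scope of the theorem.

We answer both questions, in the geometry of \cite{DLS}. The main tool is an
exact reformulation of the Helmholtz problem as a perturbation of a coupled
system for the pressures in the room and in the gap. The perturbation can be
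computed precisely enough to treat every frequency.

\paragraph{Geometry.}
We fix $a,b,\alpha,L,V>0$ and let $\eps\to0$ with $a/\eps\in\N$. The room is
$\Omega_0:=I\times(-b,0)$ with $I:=(0,a)$, and its upper side
$\Gamma_0:=I\times\{0\}$ is identified with $I$. With $h:=\alpha\eps^3$, the
gap, the channels and the full domain are
\begin{gather*}
S_\eps:=I\times(L\eps,(L+V)\eps),\qquad
C_\eps^i:=(i\eps,i\eps+h)\times[0,L\eps],\\
C_\eps:=\bigcup_{0\le i<a/\eps}C_\eps^i,\qquad
\Omega_\eps:=\Omega_0\cup C_\eps\cup S_\eps .
\end{gather*}
With the Helmholtz frequency $\omega_H:=\sqrt{\alpha/(LV)}$, we abbreviate
\[
\kappa:=\frac\alpha L,\qquad \mu:=\omega_H^2=\frac\kappa V,\qquad
\ell:=\log\frac1\eps,\qquad \xi_m:=\frac{m\pi}a,\qquad \nu_n:=\frac{n\pi}b
\]
for $m,n\in\N_0$. Let $c_m$ be the positive multiple of $\cos(\xi_mx_1)$ with
norm one in $L^2(I)$. The \emph{mode $m$} of a function $u$ on $\Omega_0$ is
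$u_m(x_2):=\int_Iu(x_1,x_2)c_m(x_1)\,dx_1$, and likewise for functions on $I$.
The resonances of the room and of the wall are
\[
\Sigma_0:=\{\xi_m^2+\nu_n^2\,|\,m,n\in\N_0\},\qquad
\Sigma_1:=\{\xi_m^2+\mu\,|\,m\in\N_0\}.
\]
The symbol $\|\cdot\|$ denotes the norm of $L^2(\Omega_0)$ or $L^2(I)$, or the
operator norm on $L^2(\Omega_0)$.

\paragraph{Main results.}
For $f\in L^2(\Omega_0)$, extended by zero, we consider
\begin{equation}\label{eq:HH}
-\Delta u^\eps-\lambda u^\eps=f\quad\text{in }\Omega_\eps,\qquad
\del_nu^\eps=0\quad\text{on }\del\Omega_\eps .
\end{equation}
Here $\lambda=\omega^2$; we admit complex values to include damping. If
\eqref{eq:HH} is uniquely solvable, we write $R_\eps f:=u^\eps|_{\Omega_0}$.

For $\lambda\notin\Sigma_0\cup\Sigma_1$, the limit equations of \cite{DLS}
define three functions. The first is the solution $u=\RN f$ of
$-\Delta u-\lambda u=f$ in $\Omega_0$ with $\del_nu=0$ on $\del\Omega_0$. The
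other two solve
\begin{align}
&-v''+(\mu-\lambda)v=\mu\,u|_{\Gamma_0}\ \text{ in }I,
&&v'(0)=v'(a)=0,\label{eq:v}\\
&-\Delta w-\lambda w=0\ \text{ in }\Omega_0,
&&\del_nw=j:=\kappa(v-u)\ \text{ on }\Gamma_0,\label{eq:w}
\end{align}
with $\del_nw=0$ on $\del\Omega_0\setminus\Gamma_0$. Let $v^\eps(x_1)$ be the
vertical average of $u^\eps$ in $S_\eps$, and let $w^\eps:=(u^\eps-u)/\eps$ in
$\Omega_0$. In \cite[Theorem 1.4]{DLS}, equations \eqref{eq:v}--\eqref{eq:w}
are derived under the hypothesis that the left hand side of
\eqref{eq:apriori} below is bounded, that $v^\eps$ converges weakly, and that
$w^\eps$ is bounded in $W^{1,1}$ and converges weak-$*$ in $BV$. Our first
result removes this hypothesis.

\begin{theorem}[The corrector, with optimal rates]\label{thm:A}
Let $\lambda\in\C\setminus(\Sigma_0\cup\Sigma_1)$. There are $c,C>0$ such that,
for all small $\eps$, problem \eqref{eq:HH} is uniquely solvable and, for
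every $f$,
\begin{align}
\|u^\eps\|_{H^1(\Omega_\eps)}+\frac1{\eps^2}\int_{C_\eps}|\del_2u^\eps|
&\le C\|f\|,\label{eq:apriori}\\
\|w^\eps-w\|+\|v^\eps-v\|&\le C\eps\|f\|,\label{eq:L2}\\
\Big|\,\|\nabla(w^\eps-w)\|-\sqrt{2\eps\ell/\pi}\;\|j\|\,\Big|
&\le C\sqrt\eps\,\|f\|.\label{eq:H1}
\end{align}
Moreover, $\sup_{\|f\|\le1}\|w^\eps-w\|\ge c\eps$.
\end{theorem}

In particular, $w^\eps\to w$ strongly in $H^1(\Omega_0)$. The range of
frequencies is maximal: for $\lambda\in\Sigma_0\cup\Sigma_1$ there are sources
$f$ for which the equation for $u$ or the equation for $v$ has no solution.

To pass through the resonances, we keep the coupling between room and gap.
The \emph{coupled system} for a pair $(p,q)$ with data $(g_1,g_2)$ is
\begin{equation}\label{eq:CS}
\begin{aligned}
-\Delta p-\lambda p&=g_1\ \text{ in }\Omega_0,
&\quad\del_np&=\eps\kappa(q-p)\ \text{ on }\Gamma_0,\\
-q''-\lambda q+\mu(q-p|_{\Gamma_0})&=g_2\ \text{ in }I,
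&\quad q'(0)&=q'(a)=0,
\end{aligned}
\end{equation}
with $\del_np=0$ on $\del\Omega_0\setminus\Gamma_0$. It has no microstructure
and can be solved explicitly, mode by mode. If it is uniquely solvable, we
write $T_\eps f:=p$ for the data $(f,0)$. The error of this model is governed by
\begin{equation}\label{eq:eta}
\eta:=\frac{\eps^2}{d}+\frac{\eps^3\ell}{d^2},\qquad
d:=\operatorname{dist}(\lambda,\Sigma_1)+\eps .
\end{equation}
This quantity is of order $\eps^2$ away from $\Sigma_1$ and of order
$\eps\ell$ on $\Sigma_1$. For small $\eps$, it never exceeds $2\eps\ell$.

\begin{theorem}[Uniform approximation]\label{thm:B}
Let $\Lambda>0$. There are $C,\eps_0>0$ such that the following holds for all
$\lambda\in\C$ with $|\lambda|\le\Lambda$ and all $\eps\le\eps_0$.
\begin{enumerate}
\item[(i)] If $u^\eps$ is any solution of \eqref{eq:HH} and $(\zeta,\psi)$ is
any solution of \eqref{eq:CS} with data $(g,0)$, then
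\[
\Big|\int_{\Omega_0}(u^\eps g-f\zeta)\Big|
\le C\eta\,(\|u^\eps\|+\|f\|)\,(\|\zeta\|+\|g\|).
\]
\item[(ii)] If \eqref{eq:CS} is uniquely solvable and
$C\eta(1+\|T_\eps\|)\le1$, then \eqref{eq:HH} is uniquely solvable and
\[
\|R_\eps-T_\eps\|\le C\eta\,(1+\|T_\eps\|)^2 .
\]
\item[(iii)] For every $\gamma_0>0$ there are $c,\eps_1>0$, independent of
$\lambda$, such that $\|R_\eps-T_\eps\|\ge c\eta$ whenever
$\|T_\eps\|\le\gamma_0$ and $\eps\le\eps_1$.
\end{enumerate}
\end{theorem}

Part (i) excludes no frequency, not even the eigenvalues of the two problems.
Parts (ii) and (iii) show that $\eta$ is the exact order of the error wherever
$T_\eps$ is bounded. For the next two statements we set, for real $\lambda$,
\[
\cN(\lambda):=\{(m,n)\in\N_0^2\,|\,\xi_m^2+\nu_n^2=\lambda,\ \nu_n\ne\omega_H\}.
\]

\begin{corollary}[The wall at resonance]\label{cor:window}
Let $\lambda_0=\xi_k^2+\mu$ with $\cN(\lambda_0)=\emptyset$, and let
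$\tau\in\C$ satisfy $\tau\sin(\omega_Hb)\ne\kappa\omega_H\cos(\omega_Hb)$. Let
$R^\tau f=u$ be the solution of $-\Delta u-\lambda_0u=f$ in $\Omega_0$ with
$\del_nu=0$ on $\del\Omega_0\setminus\Gamma_0$ and
\begin{equation}\label{eq:imp}
u_m'(0)=0\quad\text{for }m\ne k,\qquad
\tau\,u_k'(0)+\kappa\mu\,u_k(0)=0 .
\end{equation}
Then, for $\lambda=\lambda_0+\eps\tau$ and small $\eps$, problem \eqref{eq:HH}
is uniquely solvable and
\[
c\,\eps\ell\le\|R_\eps-R^\tau\|\le C\eps\ell .
\]
\end{corollary}

The last theorem covers all fixed frequencies, including those at which
$T_\eps$ does not exist. We denote by $\Pi_{m,n}$ and $\Pi_k^{\mathrm D}$ the
orthogonal projections of $L^2(\Omega_0)$ onto the spans of
$c_m(x_1)\cos(\nu_nx_2)$ and $c_k(x_1)\sin(\omega_Hx_2)$, respectively.

\begin{theorem}[All frequencies]\label{thm:C}
Let $\lambda=\omega^2>0$ be arbitrary and $\cN:=\cN(\lambda)$. Problem
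\eqref{eq:HH} is uniquely solvable for all small $\eps$. Exactly one of the
following cases occurs; the limits are in the operator norm and are non-zero.
\begin{enumerate}
\item[(a)] $\cN=\emptyset$, and $\lambda\notin\Sigma_1$ or
$\cos(\omega_Hb)\ne0$. Then $R_\eps\to\RN$ if $\lambda\notin\Sigma_1$, and
$R_\eps\to R^0$ (given by \eqref{eq:imp} with $\tau=0$) if
$\lambda\in\Sigma_1$.
\item[(b)] $\cN=\emptyset$, $\lambda=\xi_k^2+\mu$ for some $k$, and
$\cos(\omega_Hb)=0$. Then
\[
\eps\ell\,R_\eps\to-\frac{\pi b}{8\mu}\,\Pi_k^{\mathrm D}.
\]
\item[(c)] $\cN\ne\emptyset$ and $\lambda\ne\xi_m^2$ for all $m$. Then
\[
\eps\,R_\eps\to\Xi:=\frac b{2\kappa}\sum_{(m,n)\in\cN,\ n\ge1}
\Big(1-\frac\mu{\nu_n^2}\Big)\Pi_{m,n}.
\]
\item[(d)] $\lambda=\xi_{m}^2$ for some $m$. Then
\[
\eps^3R_\eps\to-\frac b{\alpha L\lambda}\,\Pi_{m,0}.
\]
\end{enumerate}
\end{theorem}

\paragraph{Interpretation of the main results.}
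In Corollary \ref{cor:window}, let $f$ vanish near $\Gamma_0$. With the time
dependence $e^{-i\omega t}$, the mode $k$ near the wall is the sum of an
incoming wave $Ae^{i\omega_Hx_2}$ and a reflected wave $Be^{-i\omega_Hx_2}$.
Condition \eqref{eq:imp} means
\[
\frac BA=\frac{\tau-i\kappa\omega_H}{\tau+i\kappa\omega_H}.
\]
For large $|\tau|$ the wall is rigid. For $\tau=0$ it imposes a Dirichlet
condition on the mode $k$, an effect of order one. For $\tau=i\kappa\omega_H$
there is no reflected wave. A uniform damping
$\operatorname{Im}\lambda=\eps\kappa\omega_H$, which disappears from the limit
equation in the room, thus makes the wall a perfect absorber for this mode.

Case (a) of Theorem \ref{thm:C} includes walls with $\sin(\omega_Hb)=0$. Then
$\lambda=\xi_k^2+\mu$ is an eigenvalue of the bare room, and yet $R_\eps$ stays
bounded if $\cN=\emptyset$: the tuned wall removes the resonance. A wall that
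is not tuned limits the response to order $\eps^{-1}$, by (c). The exception is
(d). A wave that runs parallel to the wall does not drive the channels, and it
is detuned only by the air they contain.

\paragraph{Literature.}
The model and the equations \eqref{eq:v}--\eqref{eq:w} are due to \cite{DLS},
which is the closest earlier work. It builds on the analysis of small Helmholtz
resonators in \cite{S15,LS17} and on the $L^1$-based method of \cite{S20}.
Impedance conditions for walls with chambers are derived in \cite{SS20}, under
a stability assumption, and in \cite{S24}, for other geometries and with
viscosity.

Operator estimates for two \emph{fixed} domains joined by many holes or thin
passages were proved by Khrabustovskyi \cite{K22,K24}. The spectrum of a domain
with many small disjoint rooms attached to its boundary is studied in
\cite{CK}. In our setting the second domain collapses to a line that carries
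waves of its own. Its resonances have width of order $\eps$, so that estimates
at a fixed distance from the spectrum do not resolve them.

It is known for other structures that a resonant screen can change the type
of a boundary condition. See \cite{AFGLZ,AIW,AGV} for periodic arrays of
separate resonators over a Dirichlet plane. Perfect absorption by a balance of
damping and radiation is known as critical coupling, see \cite{J16,BS}.
Corollary \ref{cor:window} establishes these effects for the wall of
\cite{DLS}.

Several ideas in the proofs are classical: the comparison of forms on different
spaces through identification maps (see \cite{Post}), truncated logarithms as
test functions \cite{CM}, Schur complements, and the Aubin--Nitsche duality
argument. The logarithm in \eqref{eq:eta} is the planar form of Rayleigh's end
correction \cite{R}.

\section{Preliminaries}

\subsection{Sizes of the error terms}

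This subsection is heuristic and is not used in the proofs. A channel has the
conductance $h/(L\eps)=\kappa\eps^2$. There are $\eps^{-1}$ channels per unit
length, which explains the coefficient $\eps\kappa$ in \eqref{eq:CS}. Two
effects are neglected there. The channels sit at the left ends of their cells,
which causes a relative error of order $\eps$, concentrated at the ends of $I$.
Furthermore, the flow spreads out at both ends of a channel, which adds the
resistance $\frac2\pi\log(\eps/h)\approx\frac4\pi\ell$. The resonant mode is
amplified in the gap by the factor $1/d$. The first effect does not couple this
mode to itself, because $c_k^2(0)=c_k^2(a)$, but the second one does. This
leads to the two terms of $\eta$.

The boundary layer around the apertures contributes only $\sqrt{\eps\ell}$ to
$\|\nabla w^\eps\|$. The large gradients that motivated the $L^1$-setting in
\cite{DLS} are confined to the channels, and we can work in Hilbert spaces.

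\subsection{The coupled system}

From now on $|\lambda|\le\Lambda$ and $\eps$ is small. Constants depend on
$a,b,\alpha,L,V,\Lambda$, and on $\lambda$ only when $\lambda$ is said to be
fixed. All forms are bilinear and symmetric, without complex conjugation. For
all boundary value problems below, uniqueness implies existence by the
Fredholm alternative.

Let $\cH^s:=H^s(\Omega_0)\times H^s(I)$. For pairs $X=(p,q)$, $Z=(\zeta,\psi)$
and $G=(g_1,g_2)$ we write
\begin{gather*}
[X]:=q-p|_{\Gamma_0},\qquad
\langle X,Z\rangle:=\int_{\Omega_0}p\zeta+\eps V\int_Iq\psi,\qquad
\nn X:=\|p\|_{H^2}+\|q\|_{H^2},\\
\|G\|_0:=\|g_1\|+\|g_2\|,\qquad\|G\|_\eps:=\|g_1\|+\eps\|g_2\|.
\end{gather*}
The trace theorem gives $\|[X]\|_{H^1(I)}\le C\nn X$. The weak form of
\eqref{eq:CS} is $\fb_\lambda(X,Z)=\langle G,Z\rangle$ for all $Z\in\cH^1$,
where
\[
\fb_\lambda(X,Z):=\int_{\Omega_0}\nabla p\cdot\nabla\zeta+\eps V\int_Iq'\psi'
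+\eps\kappa\int_I[X][Z]-\lambda\langle X,Z\rangle .
\]
Different modes do not interact. With $s_m:=\lambda-\xi_m^2$, the system reads
\begin{equation}\label{eq:mode}
\begin{gathered}
-p_m''-s_mp_m=g_{1,m},\qquad p_m'(-b)=0,\qquad
p_m'(0)=\eps\kappa\,(q_m-p_m(0)),\\
(\mu-s_m)\,q_m=\mu\,p_m(0)+g_{2,m}.
\end{gathered}
\end{equation}
We choose $k$ with $|\mu-s_k|=\operatorname{dist}(\lambda,\Sigma_1)$, so that
$k\le C$ and $\eps\le d\le C$. We write $X^\parallel:=(p_kc_k,q_kc_k)$ and
$X^\perp:=X-X^\parallel$. Both projections are bounded in $\cH^0$ and $\cH^2$.

\begin{lemma}\label{lem:CS}
Let $X=(p,q)\in\cH^1$ solve \eqref{eq:CS} with data $G\in\cH^0$. Then
$X\in\cH^2$, and the following holds.
\begin{enumerate}
\item[(a)] If $\lambda=-1$, then $\nn X\le C\|G\|_0$. We write $X=KG$ in this
case.
\item[(b)] $\nn{X^\perp}\le C(\|p^\perp\|+\|G^\perp\|_0)$ and
$d\,\nn{X^\parallel}\le C(\|p^\parallel\|+\|G^\parallel\|_0)$.
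\item[(c)] Fix $\lambda_0$. Suppose that $X$ contains only modes $m$ with
$\lambda_0-\xi_m^2\notin\{\mu,\nu_0^2,\nu_1^2,\dots\}$. Then, uniformly for
$\lambda$ near $\lambda_0$,
\[
\nn X\le C\|G\|_0,\qquad\|p-\RN g_1\|_{H^2}\le C\eps\|G\|_0,\qquad
\|p\|_{H^2}\le C\|G\|_\eps,
\]
where $\RN$ is restricted to these modes.
\end{enumerate}
\end{lemma}

\begin{proof}
Even reflection at $x_1=0$ and $x_1=a$ preserves $H^{1/2}$ boundary data and
leads to a Neumann problem in a periodic strip. Elliptic regularity in the
strip and the equation for $q$ give $X\in\cH^2$ and
\begin{equation}\label{eq:reg}
\|p\|_{H^2}\le C\big(\|p\|+\|g_1\|+\eps\nn X\big).
\end{equation}

(a) Testing with $\overline X$ gives $\|p\|_{H^1}\le C\|G\|_0$. The equation
for $q$ then gives $\|q\|_{H^2}\le C\|G\|_0$, and \eqref{eq:reg} concludes.

(b) The points of $\Sigma_1$ are separated by at least $\xi_1^2$. Hence
$|\mu-s_m|\ge c(1+\xi_m^2)$ for $m\ne k$, and
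$\|q^\perp\|_{H^2}\le C(\|p^\perp\|_{H^2}+\|g_2^\perp\|)$. Together with
\eqref{eq:reg} for $X^\perp$, this is the first estimate. The differential
equation in \eqref{eq:mode} and interpolation give
$\|p_k\|_{H^2}\le C(\|p_k\|+\|g_{1,k}\|)$, with norms on $(-b,0)$. The last two
relations in \eqref{eq:mode} then bound $\eps|q_k|$ and $|\mu-s_k||q_k|$.

(c) On these modes, the Neumann problems for $-\Delta-\lambda$ in $\Omega_0$
and for $-\del_1^2+\mu-\lambda$ in $I$ have uniformly bounded inverses. Hence
$\|p-\RN g_1\|_{H^2}\le C\eps\nn X$ and
$\|q\|_{H^2}\le C(\|p\|_{H^2}+\|g_2\|)$. For small $\eps$, the claims follow.
\end{proof}

\subsection{Traces on the apertures}

Let $\rho:=\eps/h$ on the intervals $(i\eps,i\eps+h)$ and $\rho:=0$ elsewhere.
It has mean one on each cell $I_i:=(i\eps,(i+1)\eps)$. We consider a layer
$D:=I\times(0,\beta\eps)$ with $\beta\in\{1,V\}$, which stands for $S_\eps$ or,
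after reflection, for $I\times(-\eps,0)$. The vertical average of a function
$\Phi$ in $D$ is denoted by $\widehat\Phi$.

Let $r_0:=\frac14\min(1,V)$, $\vartheta_0:=\pi/2$, and $\vartheta_i:=\pi$ for
$i\ge1$. For $g\in H^1(I)$ we define in $D$
\[
\theta_i(x):=\frac1{\vartheta_i}\log^+\frac{r_0\eps}{\max(|x-(i\eps,0)|,h)},
\qquad g^i:=\frac1h\int_{i\eps}^{i\eps+h}g,\qquad
\Theta[g]:=\eps\sum_ig^i\theta_i .
\]
The $\theta_i$ have disjoint supports and are constant on the apertures. They
satisfy $\|\theta_i\|_{L^2(D)}\le C\eps$ and
$\int_D|\nabla\theta_i|^2=(2\ell+O(1))/\vartheta_i$. Comparing a Riemann sum
with its integral, we find $\|\Theta[g]\|_{L^2(D)}\le C\eps^{3/2}\|g\|_{H^1}$
and
\begin{equation}\label{eq:Theta}
\int_D\nabla\Theta[g]\cdot\nabla\Theta[\tilde g]
=\frac2\pi\,\eps\ell\int_Ig\tilde g
+O\big(\eps\|g\|_{H^1}\|\tilde g\|_{H^1}\big).
\end{equation}

\begin{lemma}\label{lem:trace}
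Let $\Phi\in H^1(D)$ and $g\in H^1(I)$, and let $\tilde\Phi$ be either
$\widehat\Phi$ or $\Phi(\cdot,0)$. Then
\begin{gather}
\int_I\rho\,|\Phi(\cdot,0)|^2
\le C\big(\|\tilde\Phi\|^2+\eps\ell\,\|\nabla\Phi\|_{L^2(D)}^2\big),
\label{eq:tr1}\\
\int_Ig\,\big(\rho\,\Phi(\cdot,0)-\tilde\Phi\big)
=\int_D\nabla\Theta[g]\cdot\nabla\Phi
+O\big(\sqrt\eps\,\|g\|_{H^1}\|\Phi\|_{H^1(D)}\big).\label{eq:tr2}
\end{gather}
\end{lemma}

\begin{proof}
Let $D_i:=D\cap\{|x_1-i\eps|<\eps\}$. Let $m_i$ and $M_i$ be the means of
$\Phi$ over the arcs in $D$ with centre $(i\eps,0)$ and radii $h$ and
$r_0\eps$, respectively. The trace and Poincar\'e inequalities at the scales $h$
and $\eps$ give $|M_i|\le C\eps^{-1}\|\Phi\|_{H^1(D_i)}$ and
\[
\int_{I_i}\rho\,|\Phi(\cdot,0)-m_i|^2+\int_{I_i}|\tilde\Phi-M_i|^2
\le C\eps\|\nabla\Phi\|_{L^2(D_i)}^2 .
\]
In polar coordinates one finds $m_i-M_i=\int_D\nabla\theta_i\cdot\nabla\Phi$.
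Hence $|m_i-M_i|^2\le C\ell\|\nabla\Phi\|^2_{L^2(D_i)}$, and \eqref{eq:tr1}
follows by summation.

The contribution of $I_i$ to the left hand side of \eqref{eq:tr2} equals
\[
\eps g^i(m_i-M_i)+\int_{I_i}g\rho\,(\Phi(\cdot,0)-m_i)
-\int_{I_i}g\,(\tilde\Phi-M_i)+M_i\int_{I_i}(g^i-g).
\]
The first terms add up to $\int_D\nabla\Theta[g]\cdot\nabla\Phi$. The second
and third are bounded by $C\eps\|g\|_{L^\infty}\|\nabla\Phi\|_{L^2(D_i)}$, and
the last by $C\sqrt\eps\,\|g'\|_{L^2(I_i)}\|\Phi\|_{H^1(D_i)}$. We sum over the
$a/\eps$ cells with the Cauchy--Schwarz inequality.
\end{proof}

For $\Phi\in H^1(\Omega_\eps)$ we write $\|\Phi\|_1$ for the norm and set
$P\Phi:=(\Phi|_{\Omega_0},\widehat\Phi)\in\cH^1$, with the average taken in
$S_\eps$. By \eqref{eq:tr1}, there holds
$\int_I\rho|\Phi(\cdot,0)|^2\le C\|\Phi\|_{H^1(\Omega_0)}^2$. Integrating
$\del_2\Phi$ along vertical lines, we therefore obtain
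\begin{equation}\label{eq:small}
\|\Phi\|_{L^2(C_\eps)}+\|\Phi-\widehat\Phi\|_{L^2(S_\eps)}\le C\eps\|\Phi\|_1 .
\end{equation}

\section{Relation between the two problems}

In this section we show that every solution of \eqref{eq:HH} is represented by
a solution of \eqref{eq:CS} with perturbed data. Proposition \ref{prop:W}
computes the form that describes the perturbation, and Proposition
\ref{prop:red} contains the representation.

On $H^1(\Omega_\eps)$ we use the forms
\[
\fa(U,\Phi):=\int_{\Omega_\eps}(\nabla U\cdot\nabla\Phi-\lambda U\Phi),\qquad
\fc(U,\Phi):=\fa(U,\Phi)+(\lambda+1)\langle PU,P\Phi\rangle .
\]
Since $\int_{\Omega_\eps}U\Phi-\langle PU,P\Phi\rangle
=\int_{C_\eps}U\Phi+\int_{S_\eps}(U-\widehat U)(\Phi-\widehat\Phi)$, estimate
\eqref{eq:small} yields
\begin{equation}\label{eq:coerc}
\fc(U,\Phi)=\int_{\Omega_\eps}(\nabla U\cdot\nabla\Phi+U\Phi)
+O\big(\eps^2\|U\|_1\|\Phi\|_1\big).
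\end{equation}
Thus $\fc$ is uniformly bounded and coercive, at every frequency.

For $Z=(\zeta,\psi)\in\cH^2$ we define $EZ\in H^1(\Omega_\eps)$ by $EZ:=\zeta$
in $\Omega_0$, $EZ:=\psi(x_1)$ in $S_\eps$, and
\[
EZ:=\zeta(x_1,0)+\frac{x_2}{L\eps}\,[Z](x_1)\qquad\text{in }C_\eps .
\]
Then $PEZ=Z$. We apply \eqref{eq:tr1} to $\del_1\zeta$ and use that $\zeta$,
$\psi$, $\psi'$ are bounded by $C\nn Z$. This gives
\begin{equation}\label{eq:Echan}
\|EZ\|_{L^2(C_\eps)}+\|\del_1EZ\|_{L^2(C_\eps)}
+\eps\|\del_2EZ\|_{L^2(C_\eps)}\le C\eps^{3/2}\nn Z .
\end{equation}
Integration in $x_2$ in the channels and in the strip shows that
\begin{equation}\label{eq:res}
\fa(EZ,\Phi)=\fb_\lambda(Z,P\Phi)+r(Z,\Phi)\qquad
\text{for all }\Phi\in H^1(\Omega_\eps),
\end{equation}
with the residual
\begin{equation}\label{eq:r}
\begin{split}
r(Z,\Phi):={}&\eps\kappa\int_I[Z]\,\big(\rho\,\Phi(\cdot,L\eps)-\widehat\Phi\big)
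-\eps\kappa\int_I[Z]\,(\rho-1)\,\Phi(\cdot,0)\\
&+\int_{C_\eps}(\del_1EZ\,\del_1\Phi-\lambda\,EZ\,\Phi).
\end{split}
\end{equation}
Let $\Psi_Z\in H^1(\Omega_\eps)$ be the solution of
$\fc(\Psi_Z,\cdot)=r(Z,\cdot)$. For $X,Z\in\cH^2$ we define
\[
W(X,Z):=r(Z,EX-\Psi_X)=r(Z,EX)-\fc(\Psi_Z,\Psi_X).
\]

\begin{proposition}[The perturbation]\label{prop:W}
For $X,Z\in\cH^2$ there holds
\begin{gather}
\|\Psi_Z\|_1\le C\eps^{3/2}\sqrt\ell\,\nn Z,\label{eq:Psi1}\\
\|\nabla\Psi_Z\|_{L^2(\Omega_0)}
=\kappa\,\eps^{3/2}\sqrt{2\ell/\pi}\;\|[Z]\|+O(\eps^{3/2}\nn Z),
\label{eq:Psi2}\\
W(X,Z)=\eps\kappa\int_I(\rho-1)[X][Z]
-\frac{4\kappa^2}\pi\,\eps^3\ell\int_I[X][Z]
+O\big(\eps^3\sqrt\ell\,\nn X\,\nn Z\big).\label{eq:W}
\end{gather}
In particular,
\begin{equation}\label{eq:W2}
|W(X,Z)|\le C\eps^2\nn X\,\nn Z .
\end{equation}
If $[X]=\sigma c_m$ and $[Z]=\sigma'c_{m'}$ with $m,m'\le C$, then
\begin{equation}\label{eq:W3}
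\begin{split}
W(X,Z)={}&\sigma\sigma'\Big(\frac{\kappa\eps^2}2\,c_m(0)c_{m'}(0)
\big(1-(-1)^{m+m'}\big)-\frac{4\kappa^2}\pi\,\eps^3\ell\,\delta_{mm'}\Big)\\
&+O\big(\eps^3\sqrt\ell\,\nn X\,\nn Z\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We construct an explicit approximation $\Theta_Z$ of $\Psi_Z$. With $g=[Z]$,
let $\Theta_Z$ be $\eps\kappa\Theta[g]$ in $S_\eps$ and $-\eps\kappa\Theta[g]$
in $\Omega_0$, shifted and reflected, respectively. These functions are
constant on each aperture, of size $O(\eps^2\ell\,\nn Z)$. We extend them to
the channels affinely in $x_2$. Since $|C_\eps|\le C\eps^3$,
\[
\|\Theta_Z\|_{L^2(\Omega_\eps)}+\|\nabla\Theta_Z\|_{L^2(C_\eps)}
\le C\eps^{5/2}\ell\,\nn Z .
\]
We apply \eqref{eq:tr2} to the first two integrals in \eqref{eq:r}, and
\eqref{eq:Echan} to the third. With \eqref{eq:Theta} and \eqref{eq:coerc}, the
result is
\[
r(Z,\Phi)=\int_{\Omega_0\cup S_\eps}\nabla\Theta_Z\cdot\nabla\Phi
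+O(\eps^{3/2}\nn Z\|\Phi\|_1)
=\fc(\Theta_Z,\Phi)+O(\eps^{3/2}\nn Z\|\Phi\|_1).
\]
Coercivity gives $\|\Psi_Z-\Theta_Z\|_1\le C\eps^{3/2}\nn Z$. Now
\eqref{eq:Psi1} and \eqref{eq:Psi2} follow from \eqref{eq:Theta}. Adding the
contributions of the two layers, we also obtain
\[
\fc(\Psi_Z,\Psi_X)=\frac{4\kappa^2}\pi\,\eps^3\ell\int_I[X][Z]
+O\big(\eps^3\sqrt\ell\,\nn X\,\nn Z\big).
\]
For $\Phi=EX$, the first two terms of \eqref{eq:r} add up to
$\eps\kappa\int_I(\rho-1)[X][Z]$, and the third is $O(\eps^3\nn X\,\nn Z)$ by
\eqref{eq:Echan}. This proves \eqref{eq:W}.

Since $\rho-1$ has mean zero on each cell, there holds
$|\int_I(\rho-1)\phi|\le\eps\|\phi'\|_{L^1}$, which gives \eqref{eq:W2}. For
$\phi\in C^2(\bar I)$, the trapezoidal rule yields
\[
\int_I(\rho-1)\phi=\frac\eps2\,\big(\phi(0)-\phi(a)\big)+O(\eps^2\|\phi\|_{C^2}).
\]
With $\phi=c_mc_{m'}$ we obtain \eqref{eq:W3}.
\end{proof}

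\begin{proposition}[Exact reduction]\label{prop:red}
Let $u^\eps$ be any solution of \eqref{eq:HH}, and let
$Y:=Pu^\eps=(u^\eps|_{\Omega_0},v^\eps)$. There is $X=(p,q)\in\cH^2$ such that
$u^\eps=EX-\Psi_X$ and
\begin{equation}\label{eq:recip}
\fb_\lambda(Y,Z)+W(X,Z)=\int_{\Omega_0}f\zeta\qquad
\text{for all }Z=(\zeta,\psi)\in\cH^2 .
\end{equation}
With $e=(e_1,e_2):=Y-X$, the pair $X$ solves \eqref{eq:CS} with the data
\[
G=(f,0)+(\lambda+1)e .
\]
Moreover,
\begin{equation}\label{eq:e}
\|e\|_\eps\le C\sup_{\nn Z\le1}|W(X,Z)|,\qquad
\|e^\parallel\|_\eps\le C\sup_{\nn Z\le1,\ Z=Z^\parallel}|W(X,Z)| .
\end{equation}
\end{proposition}

\begin{proof}
Let $F:=(f,0)$ and $X:=K(F+(\lambda+1)Y)$. Because of
$\fb_{-1}=\fb_\lambda+(\lambda+1)\langle\cdot,\cdot\rangle$, the pair $X$ solves
\eqref{eq:CS} with the data $G$. Equation \eqref{eq:HH} and identity
\eqref{eq:res} can be written as
\[
\fc(u^\eps,\Phi)=\fb_{-1}(X,P\Phi),\qquad
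\fc(EX,\Phi)=\fb_{-1}(X,P\Phi)+r(X,\Phi).
\]
Hence $EX-u^\eps=\Psi_X$. Testing \eqref{eq:HH} with $EZ$ and using
\eqref{eq:res}, we get
$\int_{\Omega_0}f\zeta=\fb_\lambda(Z,Y)+r(Z,u^\eps)$, which is
\eqref{eq:recip}.

By \eqref{eq:recip} and the definition of $X$, there holds
$\fb_{-1}(e,Z)=-W(X,Z)$. Therefore $\langle e,G'\rangle=-W(X,KG')$ for every
$G'\in\cH^0$. Lemma \ref{lem:CS}(a) yields the first bound in \eqref{eq:e}. The
second follows in the same way, since $K$ preserves the mode $k$.
\end{proof}

In particular, $X=0$ implies $u^\eps=0$. Every a priori bound for $X$ in terms
of $f$ thus proves that \eqref{eq:HH} is uniquely solvable.

\section{Proofs of the main results}

Throughout this section, $u^\eps$ is an arbitrary solution of \eqref{eq:HH},
and $X=(p,q)$, $Y$, $e$, $G$ are as in Proposition \ref{prop:red}. We recall that
$u^\eps=p+e_1$ in $\Omega_0$, and that $\|e\|_0\le\eps^{-1}\|e\|_\eps$.

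\subsection{Uniform approximation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Part (i).} By \eqref{eq:W2}, \eqref{eq:W3} with $m=m'=k$, and
\eqref{eq:e},
\begin{equation}\label{eq:e2}
\|e\|_\eps\le C\eps^2\nn X,\qquad
\|e^\parallel\|_\eps\le C\big(\eps^3\ell\,\nn{X^\parallel}+\eps^2\nn{X^\perp}\big).
\end{equation}
With $M:=\|u^\eps\|+\|f\|$, Lemma \ref{lem:CS}(b) therefore gives
\[
\nn{X^\perp}\le C(M+\eps\nn X),\qquad
d\,\nn{X^\parallel}\le C\big(M+\eps^2\ell\,\nn{X^\parallel}+\eps\nn{X^\perp}\big).
\]
Since $d\ge\eps$, all terms other than $M$ can be absorbed, and
\begin{equation}\label{eq:Xd}
\nn X_d:=d\,\nn{X^\parallel}+\nn{X^\perp}\le CM .
\end{equation}
For $Z=(\zeta,\psi)$ as in the statement, Lemma \ref{lem:CS}(b) gives
$\nn Z_d\le C(\|\zeta\|+\|g\|)$. We split both arguments of $W$, use
\eqref{eq:W3} for $W(X^\parallel,Z^\parallel)$, and \eqref{eq:W2} for the other
three terms. This shows
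\begin{equation}\label{eq:Wd}
|W(X,Z)|\le C\eta\,\nn X_d\,\nn Z_d .
\end{equation}
Finally, $\fb_\lambda(Y,Z)=\int_{\Omega_0}u^\eps g$, so that \eqref{eq:recip}
becomes
\begin{equation}\label{eq:dual}
\int_{\Omega_0}(u^\eps g-f\zeta)=-W(X,Z).
\end{equation}
This proves (i) with some constant $C_1$.

\smallskip\emph{Part (ii).} Let $\gamma:=1+\|T_\eps\|$. By the symmetry of
$\fb_\lambda$, there holds $\int fT_\eps g=\int gT_\eps f$. Taking the supremum
over $g$ in (i), we find $\|u^\eps-T_\eps f\|\le C_1\eta\gamma M$. If
$2C_1\eta\gamma\le1$, this implies $M\le2\gamma\|f\|$. Unique solvability
follows from \eqref{eq:Xd}, and (ii) holds with $C=2C_1$.

\smallskip\emph{Part (iii).} Constants may now depend on $\gamma_0$, and (ii)
applies for small $\eps$. Let $\|f\|,\|g\|\le C$, and let $X^0$ and $Z$ solve
\eqref{eq:CS} with the data $(f,0)$ and $(g,0)$. We first replace $X$ by $X^0$
in \eqref{eq:dual}.

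The difference $X':=X-X^0$ solves \eqref{eq:CS} with the data $(\lambda+1)e$.
By \eqref{eq:e2} and \eqref{eq:Xd}, there holds $\|e\|_\eps\le C\eps^2/d$ and
$\|e^\parallel\|_0\le C\eps\ell$. By (ii), the first component of $X'$ has norm
at most $C\eta\le C\eps\ell$. Lemma \ref{lem:CS}(b) gives
\[
d\,\nn{(X')^\parallel}\le C\eps\ell,\qquad
\nn{(X')^\perp}\le C(\eps\ell+\eps/d).
\]
We use \eqref{eq:Wd} for the first part and \eqref{eq:W2}, with
$\nn Z\le C/d$, for the second. This yields
$|W(X',Z)|\le C(\eta\,\eps\ell+\eps^3/d^2)\le C\eta/\ell$, and hence
\begin{equation}\label{eq:Born}
\int_{\Omega_0}(R_\eps f-T_\eps f)\,g=-W(X^0,Z)+O(\eta/\ell).
\end{equation}

It remains to choose $f$ and $g$. For $m\le C$ let $d_m:=|\mu-s_m|+\eps$ and
\[
\chi_m(x_2):=\mu-s_m+\eps\kappa s_m\Big(x_2+\frac{x_2^2}{2b}\Big),\qquad
X^{(m)}:=\frac1{d_m}\,(\chi_mc_m,\ \mu c_m).
\]
By \eqref{eq:mode}, $X^{(m)}$ solves \eqref{eq:CS} with the data $(f^{(m)},0)$,
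where $f^{(m)}:=-(\chi_m''+s_m\chi_m)c_m/d_m$. There holds
\[
\|f^{(m)}\|\le C,\qquad\nn{X^{(m)}}\le C/d_m,\qquad[X^{(m)}]=(s_m/d_m)\,c_m .
\]
Let $m'$ be the smallest index with $m'-k$ odd and $\xi_{m'}^2\ge\Lambda+1$.
Then $|s_{m'}|$, $|s_{m'+1}|$, $d_{m'}$, $d_{m'+1}$ are all of order one.

If $|\mu-s_k|\le\mu/2$, then $|s_k|\ge\mu/2$ and $d_k=d$. Formula \eqref{eq:W3}
gives
\[
|W(X^{(k)},X^{(m')})|\ge c\,\eps^2/d,\qquad
|W(X^{(k)},X^{(k)})|\ge c\,\eps^3\ell/d^2 .
\]
If $|\mu-s_k|>\mu/2$, then $\eta\le C\eps^2$, and \eqref{eq:W3} gives
$|W(X^{(m'+1)},X^{(m')})|\ge c\eps^2$. In both cases \eqref{eq:Born} implies
$\|R_\eps-T_\eps\|\ge c\eta-C\eta/\ell$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:window}]
We claim that $T_\eps$ exists and $\|T_\eps-R^\tau\|\le C\eps$. On the modes
$m\ne k$ this follows from Lemma \ref{lem:CS}(c), since
$\cN(\lambda_0)=\emptyset$ and $\RN$ depends analytically on $\lambda$. In the
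mode $k$ we have $s_k=\mu+\eps\tau$. We eliminate
$q_k=p_k(0)+p_k'(0)/(\eps\kappa)$ from \eqref{eq:mode} and obtain
\[
-p_k''-s_kp_k=f_k,\qquad p_k'(-b)=0,\qquad\tau p_k'(0)+\kappa s_kp_k(0)=0 .
\]
This is a regular perturbation of order $\eps$ of the problem with $s_k=\mu$.
The latter is uniquely solvable because, by the assumption on $\tau$, the
function $\cos(\omega_H(x_2+b))$ violates the condition at $x_2=0$. The claim
follows. Since $d=(1+|\tau|)\eps$, the quantity $\eta$ is of order $\eps\ell$,
and Theorem \ref{thm:B}(ii),(iii) concludes the proof.
\end{proof}

\subsection{The corrector}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The value $\lambda$ is fixed, and Lemma \ref{lem:CS}(c) applies to all modes.
With \eqref{eq:e2} it gives $\nn X\le C(\|f\|+\eps\nn X)$. Hence
$\nn X\le C\|f\|$, and \eqref{eq:HH} is uniquely solvable. We normalize
$\|f\|=1$, so that $\|e_1\|\le C\eps^2$ and $\|e_2\|\le C\eps$.

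From $u^\eps=EX-\Psi_X$, \eqref{eq:Echan} and \eqref{eq:Psi1}, we get
$\|u^\eps\|_1\le C$ and $\|\del_2u^\eps\|_{L^2(C_\eps)}\le C\sqrt\eps$. Since
$|C_\eps|\le C\eps^3$, this proves \eqref{eq:apriori}.

Lemma \ref{lem:CS}(c) gives $\|p-u\|_{H^2}\le C\eps$. Subtracting \eqref{eq:v}
from the equation for $q$, we obtain $\|q-v\|_{H^2}\le C\eps$, and therefore
$\|\kappa[X]-j\|_{H^1}\le C\eps$. The function $p-u-\eps w$ solves the
Helmholtz equation with the source $(\lambda+1)e_1$ and the Neumann datum
$\eps(\kappa[X]-j)$ on $\Gamma_0$. Hence $\|p-u-\eps w\|_{H^2}\le C\eps^2$.
Now
\[
w^\eps-w=\frac{p-u-\eps w}\eps+\frac{e_1}\eps,\qquad v^\eps-v=q-v+e_2,
\]
which proves \eqref{eq:L2}. Since $e_1=-\Psi_X|_{\Omega_0}$, estimate
\eqref{eq:H1} follows from \eqref{eq:Psi2}.

For the lower bound we use the preceding subsection. The operator $T_\eps$ is
bounded, and $\eta$ is of order $\eps^2$. We found $m\ne m'$ with
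$|W(X^{(m)},X^{(m')})|\ge c\eps^2$. For $f=f^{(m)}$ and $g=f^{(m')}$, the
functions $u$, $w$ and $T_\eps f$ contain only the mode $m$, so that their
integrals against $g$ vanish. By \eqref{eq:Born},
\[
\eps\,\Big|\int_{\Omega_0}(w^\eps-w)\,g\Big|
=\Big|\int_{\Omega_0}(R_\eps f-T_\eps f)\,g\Big|\ge c\eps^2-C\eps^2/\ell .
\]
Since $\|f\|,\|g\|\le C$, the proof is complete.
\end{proof}

\subsection{All frequencies}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We fix $\lambda>0$. If $\cN=\emptyset$ and $\lambda\notin\Sigma_1$, then also
$\lambda\notin\Sigma_0$. Case (a) is therefore contained in Theorem \ref{thm:A}
and Corollary \ref{cor:window}. In the remaining cases, several resonances may
occur at once. We decompose
\[
X=X^\parallel+tZ_0+X^*,\qquad A:=\nn{X^\parallel},\qquad B:=\nn{X^*},
\]
with the following conventions. If $\lambda=\xi_k^2+\mu$, the superscript
$\parallel$ denotes the mode $k$ as before; this mode does not occur in $\cN$.
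If $\lambda\notin\Sigma_1$, we set all parallel parts to zero. If
$\lambda=\xi_{m_0}^2$, we set $Z_0:=(c_{m_0},c_{m_0})$ and $t:=p_{m_0}(0)$;
otherwise $t:=0$. The pair $Z_0$ solves the homogeneous system \eqref{eq:CS}
and has $[Z_0]=0$. By \eqref{eq:W},
$|W(Z_0,Z)|\le C\eps^3\sqrt\ell\,\nn Z$. Hence \eqref{eq:W2}, \eqref{eq:W3} and
\eqref{eq:e} give
\begin{equation}\label{eq:e3}
\begin{aligned}
\|e\|_\eps&\le C\eps\,\cE,\qquad\cE:=\eps A+\eps B+\eps^2\sqrt\ell\,|t|,\\
\|e^\parallel\|_0&\le C\big(\eps^2\ell A+\eps B+\eps^2\sqrt\ell\,|t|\big).
\end{aligned}
\end{equation}

\smallskip\emph{Step 1: The part $X^*=(p^*,q^*)$.} On the modes that do not
occur in $\cN$, Lemma \ref{lem:CS}(c) bounds $X^*$ by $C\|G\|_0$. The same
bound holds in the mode $m_0$. Indeed, there $s_{m_0}=0$ and
\eqref{eq:mode} gives $\|p_{m_0}-t\|_{H^2}\le C\|g_1\|$ and
$q_{m_0}-t=g_{2,m_0}/\mu$.

Let now $(m,n)\in\cN$ with $n\ge1$, so that $s_m=\nu_n^2\notin\{0,\mu\}$. We
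multiply the differential equation in \eqref{eq:mode} by $\cos(\nu_nx_2)$, and
we eliminate $q_m$ from the boundary condition:
\[
-\int_{-b}^0g_{1,m}\cos(\nu_nx_2)\,dx_2=p_m'(0)
=\eps\kappa\,\frac{s_mp_m(0)+g_{2,m}}{\mu-s_m}.
\]
This determines $p_m(0)$. The initial value problem at $x_2=0$ gives
$p_m=p_m(0)\cos(\nu_nx_2)+O(\|g_1\|)$ in $H^2$, and
$|q_m|\le C(|p_m(0)|+\|g_2\|)$. Altogether, with $\Xi$ defined by the sum in
case (c),
\[
\|p^*-\eps^{-1}\Xi g_1\|\le C\|G\|_0,\qquad
B\le C(\eps^{-1}\|\Xi g_1\|+\|G\|_0).
\]
We insert $G=(f,0)+(\lambda+1)e$ and \eqref{eq:e3}, and absorb $\eps B$:
\begin{align}
\|p^*-\eps^{-1}\Xi f\|&\le C(\|f\|+\cE),\label{eq:pstar}\\
B&\le C\big(\eps^{-1}\|\Xi f\|+\|f\|+\eps A+\eps^2\sqrt\ell\,|t|\big).
\label{eq:B}
\end{align}

\smallskip\emph{Step 2: The part $X^\parallel$.} We claim that
\begin{equation}\label{eq:A}
\|p^\parallel\|\le C(\|f\|+\cE),\qquad
A\le C\Big(\frac{\|f\|}{\eps^2\ell}+\frac B{\eps\ell}+\frac{|t|}{\sqrt\ell}\Big).
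\end{equation}
We may assume $s_k=\mu$. Then \eqref{eq:mode} prescribes
$p_k(0)=-g_{2,k}/\mu$.

If $\cos(\omega_Hb)\ne0$, the resulting Dirichlet--Neumann problem is uniquely
solvable and $\|p_k\|_{H^2}\le C\|G^\parallel\|_0$. From
$q_k=p_k(0)+p_k'(0)/(\eps\kappa)$ and \eqref{eq:e3} we get
\[
A\le C\eps^{-1}\|G^\parallel\|_0
\le C\big(\eps^{-1}\|f\|+\eps\ell A+B+\eps\sqrt\ell\,|t|\big),
\]
and \eqref{eq:A} follows.

If $\cos(\omega_Hb)=0$, let $\chi(x_2):=\sin(\omega_Hx_2)/\omega_H$. The pair
$Z_1:=(\eps\kappa\chi c_k,c_k)$ solves the homogeneous system \eqref{eq:CS} and
has $[Z_1]=c_k$. We define $\sigma$ by $[X^\parallel]=\sigma c_k$. The pair
$X^\parallel-\sigma Z_1$ has jump zero, so that its first component solves a
Neumann problem. Since $\sin(\omega_Hb)\ne0$,
\begin{equation}\label{eq:Z1}
\nn{X^\parallel-\sigma Z_1}\le C\|g_1\|\le C(\|f\|+\eps\cE).
\end{equation}
As $|\sigma|\le CA$, this gives the first part of \eqref{eq:A}. We now use
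$Z=Z_1$ in \eqref{eq:recip}. The term $\fb_\lambda(Y,Z_1)$ vanishes, and
\eqref{eq:W2}, \eqref{eq:W3} yield
\begin{equation}\label{eq:sigma}
\eps\kappa\int_{\Omega_0}f\chi c_k=-\frac{4\kappa^2}\pi\,\eps^3\ell\,\sigma
+O\big(\eps^3\sqrt\ell\,(A+|t|)+\eps^2B\big).
\end{equation}
We solve for $\sigma$, insert the result in $A\le C(|\sigma|+\|f\|+\eps\cE)$,
and absorb the terms with $A$. This proves \eqref{eq:A}.

Inserting \eqref{eq:B} in \eqref{eq:A} produces the term $CA/\ell$, which can
again be absorbed. We arrive at
\begin{equation}\label{eq:AB}
A\le C\Big(\frac{\|f\|}{\eps^2\ell}+\frac{|t|}{\sqrt\ell}\Big),\qquad
B\le C\Big(\frac{\|f\|}\eps+\frac{\eps|t|}{\sqrt\ell}\Big).
\end{equation}

\smallskip\emph{Step 3: Cases (b) and (c).} Here $t=0$, and \eqref{eq:AB}
proves unique solvability. Let $\|f\|=1$. Then $\cE\le C/(\eps\ell)$ and
$\|e\|_\eps\le C/\ell$. By \eqref{eq:pstar} and \eqref{eq:A}, there holds
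$\|\eps u^\eps-\Xi f\|\le C/\ell$, which proves (c).

In case (b) we have $\Xi=0$, so that \eqref{eq:B} improves to
$B\le C/(\eps\ell)$. Lemma \ref{lem:CS}(c) gives
$\|p^*\|\le C\|G\|_\eps\le C$. Together with \eqref{eq:Z1}, this shows
$u^\eps=\sigma\eps\kappa\chi c_k+O(1)$ in $L^2(\Omega_0)$. The remainder in
\eqref{eq:sigma} is $O(\eps/\sqrt\ell)$. Therefore
\[
\eps\ell\,u^\eps=-\frac\pi4\Big(\int_{\Omega_0}f\chi c_k\Big)\chi c_k
+O(\ell^{-1/2}).
\]
Since $\|\chi c_k\|^2=b/(2\mu)$, this is (b).

\smallskip\emph{Step 4: Case (d).} We need an equation for $t$. Let
$\phi:=c_{m_0}$, regarded as a function on $\Omega_\eps$. We make it constant
in each channel by setting
\[
\Phi_0:=\phi-\sum_i\big(1-\operatorname{dist}(\cdot,C_\eps^i)/h\big)^+\,
\big(\phi-\phi(i\eps)\big).
\]
In $\Omega_0\cup S_\eps$, the function $\Phi_0-\phi$ is of order $h$ and has a
bounded gradient. It is supported there in a set $J_\eps$ with
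$|J_\eps|\le Ch^2/\eps\le C\eps^5$. On each of the rectangles $\Omega_0$ and
$S_\eps$, the function $\phi$ is a Neumann eigenfunction with the eigenvalue
$\lambda$. Testing \eqref{eq:HH} with $\Phi_0$ thus gives
\[
\int_{\Omega_0}f\phi=-\lambda\sum_i\phi(i\eps)\int_{C_\eps^i}u^\eps
+O\big(\eps^{5/2}\|u^\eps\|_{H^1(J_\eps)}+\eps^3\|f\|\big).
\]
We insert $u^\eps=t\phi+E(X^\parallel+X^*)-\Psi_X$. The embedding
$H^2\subset W^{1,4}$ and \eqref{eq:Psi1} give
$\|u^\eps\|_{H^1(J_\eps)}\le C\eps^{5/4}\nn X$. In the channels we use
\eqref{eq:Echan} and, by \eqref{eq:small} and \eqref{eq:Psi1},
$\int_{C_\eps}|\Psi_X|\le C\eps^4\sqrt\ell\,\nn X$. Finally,
$\sum_i\phi(i\eps)\int_{C_\eps^i}\phi=\alpha L\eps^3(1+O(\eps))$. The result is
\[
\int_{\Omega_0}f\phi=-\lambda\alpha L\,\eps^3t
+O\big(\eps^3(A+B+\|f\|)+\eps^{15/4}|t|\big).
\]
By \eqref{eq:AB}, the remainder is $O(\eps\|f\|+\eps^3|t|/\sqrt\ell)$. Hence
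$\eps^3|t|\le C\|f\|$, and \eqref{eq:AB} proves unique solvability. Moreover,
\[
\eps^3t=-\frac1{\alpha L\lambda}\int_{\Omega_0}f\phi+O(\ell^{-1/2}\|f\|),\qquad
\eps^3\big(A+B+\|e_1\|\big)\le C\ell^{-1/2}\|f\| .
\]
Since $\Pi_{m_0,0}f=b^{-1}\big(\int_{\Omega_0}f\phi\big)\phi$, we have proved
(d).
\end{proof}

\end{document}
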